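\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\EE}{{\mathsf E}}

\begin{document}

\title{Space Curves of diameter one and the Scheme of Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $C$ be a space curve whose Rao module is non-zero in exactly one
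degree $c$. A theorem of Kleppe decides from four graded Betti numbers whether
$C$ is obstructed, and gives the dimension of the Hilbert scheme $\HH(d,g)$ at
$(C)$ when it is not. We give a short proof, valid in every characteristic.
In the minimal resolution of the ideal of $C$ we trade the summands $R(-c)$
for Koszul complexes, and we lift the resulting matrices twice, once by columns
and once by rows. This identifies the singularity of $\HH(d,g)$ at $(C)$, up to
smooth factors, with that of a scheme of complexes of five vector spaces, from
whose equations the criterion is read off.

\noindent {\bf AMS Subject Classification.} 14C05, 14H50, 13D02, 13D10.

\noindent {\bf Keywords}. Hilbert scheme, space curve, Buchsbaum curve,
unobstructedness, graded Betti numbers, variety of complexes.
\end{abstract}

\section{Introduction and Main Results}

Ellingsrud \cite{El} showed that the Hilbert scheme $\HH(d,g)$ of space curves
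is smooth at every curve whose Rao module $M$ vanishes. Obstructions occur as
soon as $M$ is one-dimensional, as in an example of Sernesi \cite{Se}, and
that case was analysed by Martin-Deschamps and Perrin (\cite{MDP}, ch.~X).
Walter \cite{W} treated curves with $M$ concentrated in one degree $c$ and
without minimal generators of degree $c$. The complete answer in diameter one
is the following main result of Kleppe (\cite{K1}, Thm.~3.4; Theorem~3 of the
arXiv version). Here $\beta_{1,i}$, $\beta_{2,i}$, $\beta_{3,i}$ count the
minimal generators, relations and second syzygies of degree $i$ of the
homogeneous ideal $I$ of $C$, and $E=\HH^1_*(\sO_C)$.

\begin{theorem}[Kleppe] \label{main}
Let $C\subseteq\pp^3$ be a curve of degree $d$ and arithmetic genus $g$.
Suppose that its Rao module has dimension $r>0$ and lives in the single degree
$c$. Then $C$ is obstructed exactly when at least one of the products
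$$\beta_{1,c+4}\cdot\beta_{2,c+4}\ ,\qquad \beta_{2,c+4}\cdot\beta_{1,c}\ ,
\qquad \beta_{1,c}\cdot\beta_{2,c}$$
is non-zero. If all three vanish, then
$$\dim_{(C)}\HH(d,g)=4d+{_0\!\hom_R}(I,E)+r(\beta_{1,c+4}+\beta_{2,c})\ .$$
In this formula $r=\beta_{3,c+4}$, and ${_0\!\hom_R}(I,E)$ is equal to
$$\delta^2(0):=\sum_i(\beta_{1,i}-\beta_{2,i}+\beta_{3,i})\,h^1(\sO_C(i))\ .$$
\end{theorem}

The proof in \cite{K1}, the only one we know of, treats three unobstructed and
three obstructed cases. For the former it uses a duality for Ext-groups with
support, the smoothness theorem of \cite{MDP} for curves of constant
cohomology, and the invariance of unobstructedness under suitable links. For
the latter it exhibits non-zero cup products, building on Walter \cite{W} and
Fl{\o}ystad \cite{F}, and it appeals to linkage twice more. These methods also
give results in larger diameter, which we do not consider.

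Our proof uses none of these tools and has no division into cases. Put
\begin{equation} \label{n}
(n_0,n_1,n_2,n_3,n_4)=(\beta_{1,c+4},\ \beta_{2,c+4},\ r,\ \beta_{1,c},\
\beta_{2,c})
\end{equation}
and let $V$ be the affine scheme of complexes
$$k^{n_4}\xrightarrow{\ u_4\ }k^{n_3}\xrightarrow{\ u_3\ }k^{n_2}
\xrightarrow{\ u_2\ }k^{n_1}\xrightarrow{\ u_1\ }k^{n_0}\ .$$
Its coordinates are the entries of the matrices $u_p$, and its equations are
the entries of $u_1u_2$, $u_2u_3$ and $u_3u_4$. We prove

\begin{theorem} \label{local}
For $C$ as in Theorem~\ref{main}, there is an isomorphism
$$\widehat\sO_{\HH(d,g),(C)}[[x_1,\dots,x_a]]\ \cong\
\widehat\sO_{V,0}[[y_1,\dots,y_b]]$$
for some integers $a,b\ge0$.
\end{theorem}

The three products of Theorem~\ref{main} correspond to the three matrix
equations of $V$. Special cases of Theorem~\ref{local} have appeared before.
As reported in \cite{K1}, Walter computed the completed local ring for
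$\beta_{1,c}=0$. For a family of curves with $n_0=n_4=0$, Kleppe found the
equations $u_2u_3=0$ modulo terms of order three, and expected that no higher
terms are needed (\cite{K1}, last example of Section~3). Theorem~\ref{local}
confirms this up to smooth factors. We have not seen the general statement in
the literature.

In Section 2 we build a free complex $L$ which resolves the sheaf $\sI_C$ and
has no summand $R(-c)$. Its summands $R(-c-4)$ are counted by \eqref{n}. In
Section 3 we show that the deformations of the differential of $L$ map
smoothly both to $\HH(d,g)$ and to $V$. Section 4 contains the dimension count.

Several ingredients are borrowed. Deforming a curve through the matrices of a
resolution is the method of \cite{El}. Varying the entries of degree zero is
how generizations are produced in \cite{MDP}, p.~189 and \cite{K1}, Sect.~4.
Lifting generators in degrees where $M$ vanishes is the argument behind
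comparison theorems such as that of \cite{PS}. Trading a line bundle for the
rest of a Koszul complex is familiar from Beilinson's theory \cite{Be}, and
such Koszul terms occur in the generizations of \cite{K2}, Prop.~4.1. The
point here is to make the trade {\it before} deforming, so that one complex
accounts for all deformations of $C$.

\subsection{Notations and terminology}
The field $k$ is algebraically closed, of any characteristic. We put
$R=k[X_0,\dots,X_3]$, $\mm=(X_0,\dots,X_3)$ and $\pp=\pp^3$. Curves are locally
Cohen-Macaulay of pure dimension one, and $C$ is {\it obstructed} if
$\HH(d,g)$ is singular at $(C)$. Throughout, $C$ is as in Theorem~\ref{main},
and $I$, $M$, $E$ are the modules $\HH^q_*(\sI_C)=\oplus_v\HH^q(\sI_C(v))$ for
$q=0,1,2$. Maps of graded modules have degree zero, ${_0\!\Hom_R}$ is the space
of such maps, and $\hom$, $\ext$ denote dimensions. We write $G^*=\Hom_R(G,R)$.
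For a complex $G$, the word {\it degree} refers to the grading of the modules
and {\it position} to the index $p$ of $G_p$. A free complex is {\it minimal}
if its matrices have entries in $\mm$.

The letters $A$, $A'$ denote local Artin $k$-algebras with residue field $k$,
and $\Hilb_C(A)$ is the set of flat deformations $C_A\subseteq\pp_A$ of $C$. A
{\it small extension} is a surjection $A'\to A$ with one-dimensional kernel
$k\varepsilon$. If $N$ is flat over $A'$, each element of the kernel of
$N\to N\otimes_{A'}A$ is $\varepsilon z$ for a unique $z\in N\otimes_{A'}k$. A
morphism of functors $D\to D'$ is {\it smooth} if
$D(A')\to D(A)\times_{D'(A)}D'(A')$ is onto for every small extension.

\section{Preliminaries. A complex without generators of degree $c$}

Let $F$ be the minimal free resolution of $I$,
$$0\to F_2\to F_1\to F_0\to I\to0\ ,\qquad
F_p=\bigoplus_iR(-i)^{\beta_{p+1,i}}\ .$$
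By local duality, $\Ext^2_R(I,R)=\coker(F_1^*\to F_2^*)$ is isomorphic to
$\Hom_k(M,k)(4)\cong k(c+4)^r$. Since $F$ is minimal, this gives
\begin{equation} \label{F2}
\Ext^2_R(I,R)=F_2^*/\mm F_2^*\qquad{\rm and}\qquad F_2\cong R(-c-4)^r\ .
\end{equation}
In particular $r=\beta_{3,c+4}$.

\begin{lemma} \label{L}
There are a minimal complex of finitely generated graded free modules
$$L:\quad 0\to L_4\xrightarrow{\partial_4}L_3\xrightarrow{\partial_3}L_2
\xrightarrow{\partial_2}L_1\xrightarrow{\partial_1}L_0$$
and a morphism $\pi:L\to F$, with $\pi_2:L_2\to F_2$ surjective, such that:

$(a)$ No $L_p$ has a summand $R(-c)$.

$(b)$ $L_p$ has exactly $n_p$ summands $R(-c-4)$, and for $p\ge2$ it is
generated in degrees $\le c+4$.

$(c)$ With the augmentation $\partial_0:L_0\to F_0\to I$, the complex
$L\to I\to0$ is exact in every degree $v\ne c$. In particular $\tilde L$ is a
resolution of $\sI_C$.

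$(d)$ If $p\ge2$ and $j\ne c+4$, every map $\varphi:L_p\to R(-j)$ with
$\varphi\partial_{p+1}=0$ is of the form $\psi\partial_p$ for some
$\psi:L_{p-1}\to R(-j)$.
\end{lemma}

\begin{proof}
Let $T=(F\otimes_Rk)_c$. This is a quotient complex of $F$ with zero
differential, and its terms are $T_0=k(-c)^{n_3}$ and $T_1=k(-c)^{n_4}$. The
module $k(-c)$ has the Koszul resolution
$$0\to R(-c-4)\to R(-c-3)^4\to R(-c-2)^6\to R(-c-1)^4\to R(-c)\ .$$
Let $K$ be the direct sum of $n_3$ copies of it in positions $0,\dots,4$ and
$n_4$ copies in positions $1,\dots,5$. Since $K\to T$ is a surjective
quasi-isomorphism, $F\to T$ lifts to a morphism $f:F\to K$. Let $L'$ be the
mapping cone of $f$, indexed so that $L'_p=F_p\oplus K_{p+1}$. It sits in a
termwise split exact sequence of complexes
\begin{equation} \label{cone}
0\to K_{\bullet+1}\to L'\to F\to0\ .
\end{equation}
Split off trivial complexes $R(-i)\xrightarrow{\sim}R(-i)$ from $L'$ until a
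minimal complex $L$ remains, and let $\pi$ be the restriction of $L'\to F$.
The inclusion $L\subseteq L'$ is a homotopy equivalence, so $L$ may replace
$L'$ in the long exact sequences of \eqref{cone}, of its tensor product with
$k$, and of its dual.

Tensoring with $k$, and using that $F$, $K$ and $L$ are minimal, we get
$$0\to\coker(f_{p+1}\otimes k)\to L_p\otimes k\to\ker(f_p\otimes k)\to0\ .$$
In degree $c$ the map $f\otimes k$ is the identity of $T$. This proves $(a)$,
and also $L_{-1}=0$ because $K_0$ is generated in degree $c$. In degrees
$\ge c+4$ the complex $K\otimes k$ consists only of $k(-c-4)^{n_3}$ in position
$4$ and $k(-c-4)^{n_4}$ in position $5$, where $F$ vanishes. So in these
degrees $f\otimes k=0$ and $L_p\otimes k\cong(F_p\oplus K_{p+1})\otimes k$.
By \eqref{F2} we get $(b)$, and $\pi_2$ is surjective by Nakayama's lemma.

The homology of $K$ lives in degree $c$, so \eqref{cone} gives $(c)$. Finally
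the dual of \eqref{cone} gives exact sequences
$$\Ext^p_R(I,R)\to\HH^p(L^*)\to\HH^{p+1}(K^*)\ .$$
For $p\ge2$ both outer terms live in degree $-c-4$, by \eqref{F2} and the
self-duality of the Koszul complex. Hence $\HH^p(L^*)_{-j}=0$ for $j\ne c+4$,
which is $(d)$.
\end{proof}

We also need the well-known fact that a deformation of the sheaf $\sI_C$ is
again an ideal sheaf. We recall the usual argument with determinants (cf.\
\cite{Ko}, Sect.~6).

\begin{lemma} \label{ideal}
Every $A$-flat deformation $\sF$ of the coherent sheaf $\sI_C$ is isomorphic,
as a deformation, to $\sI_{C_A}$ for a unique $C_A\in\Hilb_C(A)$. In
particular the tangent space of $\HH(d,g)$ at $(C)$ is
$\Ext^1_{\sO_\pp}(\sI_C,\sI_C)$.
\end{lemma}

\begin{proof}
Being flat over $A$, the sheaf $\sF$ has a finite locally free resolution on
$\pp_A$, and hence a determinant. This line bundle deforms
$\det\sI_C=\sO_\pp$, so it is trivial because $\HH^1(\sO_\pp)=0$. On the open
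complement $\iota:U\hookrightarrow\pp_A$ of $C$, the sheaf $\sF$ is
invertible, and therefore $\sF|_U\cong(\det\sF)|_U\cong\sO_U$. As $C$ has
codimension two, $\iota_*\sO_U=\sO_{\pp_A}$, so this trivialization extends
uniquely to a map $s:\sF\to\sO_{\pp_A}$. The reduction of $s$ is a non-zero
element of $\Hom(\sI_C,\sO_\pp)=k$, and after scaling it is the inclusion. By
the local criterion of flatness, $s$ is injective with flat cokernel, which
defines $C_A$. Any other such embedding also trivializes $\sF|_U$. It thus
differs from $s$ by a unit of $\HH^0(\sO_U)=A$ and has the same image.
\end{proof}

\section{Necessary and sufficient conditions for obstructedness}

Fix homogeneous bases of the modules $L_p$. Let $D(A)$ be the set of all
differentials $\partial^A=(\partial^A_1,\dots,\partial^A_4)$ on the graded
$R\otimes_kA$-modules $L_p\otimes_kA$ which reduce to $\partial$. We do not
divide by isomorphisms. Thus $D$ is pro-represented by the completed local
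ring $S$, at the point $\partial$, of the affine scheme of all graded
differentials on the modules $L_p$. Let $\widehat V$ be the functor
pro-represented by $\widehat\sO_{V,0}$. We define two morphisms
$$\Hilb_C\ \xleftarrow{\ \ \Phi\ \ }\ D\ \xrightarrow{\ \ \Psi\ \ }\
\widehat V\ .$$

Let $\partial^A\in D(A)$. The associated complex of $A$-flat sheaves reduces
to the resolution $\tilde L$ of $\sI_C$. By the local criterion of flatness it
resolves a flat deformation $\coker\tilde\partial^A_1$ of $\sI_C$. We let
$\Phi(\partial^A)$ be the corresponding $C_A$ of Lemma~\ref{ideal}.

Next let $u_p$ be the block of $\partial^A_p$ which maps the summands
$R(-c-4)$ to the summands $R(-c-4)$. By Lemma~\ref{L}$(b)$ it is an
$n_{p-1}\times n_p$ matrix over $A$, and it reduces to zero because $L$ is
minimal. Taking this block amounts to applying the functor
$G\mapsto(G/\mm G)_{c+4}$, so it respects products, and $u_pu_{p+1}=0$. We put
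$\Psi(\partial^A)=(u_1,\dots,u_4)$.

\begin{proposition} \label{smooth}
Both $\Phi$ and $\Psi$ are smooth.
\end{proposition}

Before proving this we draw the consequences.

\begin{proof}[Proof (of Theorem~\ref{local} and of the criterion in
Theorem~\ref{main})]
A smooth morphism of pro-representable functors corresponds to a power series
extension of complete local rings (\cite{Sch}, Prop.~2.5). Hence $S$ is a
power series ring over both $\widehat\sO_{\HH(d,g),(C)}$ and
$\widehat\sO_{V,0}$, which is Theorem~\ref{local}.

It follows that $C$ is obstructed if and only if $V$ is singular at $0$. The
equations of $V$ are quadratic forms, so its tangent space at $0$ is the whole
ambient space. Thus $V$ is singular at $0$ if and only if it has a non-zero
equation. The product $u_pu_{p+1}$ of generic matrices has a non-zero entry
exactly when $n_{p-1}n_pn_{p+1}\ne0$. Since $n_2=r\ne0$, for $p=1,2,3$ these
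conditions read $n_0n_1\ne0$, $n_1n_3\ne0$ and $n_3n_4\ne0$. By \eqref{n}
they are the conditions of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{smooth})]
Let $A'\to A$ be a small extension with kernel $k\varepsilon$, and let
$\partial^A\in D(A)$.

{\it Step} 1. {\it For $\Phi$ we correct columns.} Let $C_{A'}$ be a lifting
of $C_A=\Phi(\partial^A)$, and let
$\partial^A_0:L_0\otimes A\to\HH^0_*(\sI_{C_A})$ be the augmentation, which
reduces to $\partial_0$. For $v\ne c$ we have $\HH^1(\sI_C(v))=0$, so flatness
gives an exact sequence
$$0\to I_v\xrightarrow{\ \varepsilon\ }\HH^0(\sI_{C_{A'}}(v))\to
\HH^0(\sI_{C_A}(v))\to0\ .$$
By Lemma~\ref{L}$(a)$ we can therefore lift $\partial^A_0$ to a map
$\partial'_0:L_0\otimes A'\to\HH^0_*(\sI_{C_{A'}})$. Lift the matrices
$\partial^A_1,\dots,\partial^A_4$ arbitrarily to graded maps
$\partial'_1,\dots,\partial'_4$ over $A'$.

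For $p=1,2,3,4$ in turn, we now alter $\partial'_p$ so that
$\partial'_{p-1}\partial'_p=0$. Let $e$ be a basis element of $L_p$, of degree
$v$. The product vanishes over $A$, so
$\partial'_{p-1}\partial'_p(e)=\varepsilon z$, where $z$ has degree $v$ and
lies in $L_{p-2}$ (in $I$ if $p=1$). If $p\ge2$, the relation
$\partial'_{p-2}\partial'_{p-1}=0$ already obtained shows that
$\partial_{p-2}z=0$. We have $v\ne c$ by Lemma~\ref{L}$(a)$, so
$z=\partial_{p-1}y$ for some $y\in(L_{p-1})_v$ by Lemma~\ref{L}$(c)$.
Subtracting $\varepsilon y$ from the column $\partial'_p(e)$, for each $e$, we
get $\partial'_{p-1}\partial'_p=0$.

The result is a lifting $\partial'\in D(A')$ of $\partial^A$. The map
$\coker\tilde\partial'_1\to\sI_{C_{A'}}$ induced by $\partial'_0$ is a morphism
of flat deformations of $\sI_C$, hence an isomorphism. So
$\Phi(\partial')=C_{A'}$.

{\it Step} 2. {\it For $\Psi$ we correct rows.} Let $u'\in\widehat V(A')$ be a
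lifting of $\Psi(\partial^A)$. Lift each $\partial^A_p$ to a graded map
$\partial'_p$ over $A'$ whose block in degree $c+4$ is $u'_p$, and put
$\partial'_5=0$.

For $p=4,3,2$ in turn, we now alter $\partial'_{p-1}$ so that
$\partial'_{p-1}\partial'_p=0$. The row of this product which belongs to a
summand $R(-j)$ of $L_{p-2}$ has the form $\varepsilon\varphi$ with
$\varphi:L_p\to R(-j)$. The relation $\partial'_p\partial'_{p+1}=0$ already
obtained shows that $\varphi\partial_{p+1}=0$. If $j\ne c+4$, we write
$\varphi=\psi\partial_p$ by Lemma~\ref{L}$(d)$ and subtract $\varepsilon\psi$
from the corresponding row of $\partial'_{p-1}$. If $j=c+4$, then $\varphi$ is
zero already. Indeed the basis elements of $L_p$ have degree $\le c+4$ by
Lemma~\ref{L}$(b)$. On those of smaller degree $\varphi$ vanishes for degree
reasons, and on those of degree $c+4$ the values of $\varepsilon\varphi$ are
entries of $u'_{p-1}u'_p=0$.

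The result is a lifting $\partial'\in D(A')$ of $\partial^A$. No row with
$j=c+4$ was altered, so $\Psi(\partial')=u'$.
\end{proof}

\begin{example}
Sernesi's curve in $\HH(18,39)$ has $c=4$ and minimal resolution
$$0\to R(-8)\to R(-8)\oplus R(-7)^4\to R(-6)^4\oplus R(-4)\to I\to0$$
(\cite{Se}; see \cite{K2}, Sect.~2). Trading the quartic for a Koszul complex,
we get
\begin{align*}
L_3&=R(-8)\ , & L_1&=R(-8)\oplus R(-7)^4\oplus R(-6)^6\ ,\\
L_2&=R(-8)\oplus R(-7)^4\ , & L_0&=R(-6)^4\oplus R(-5)^4\ .
\end{align*}
The three summands $R(-8)$ are joined by two scalars $u_3$ and $u_2$, and $V$
is the node $u_2u_3=0$. Its branches account for the two known components of
$\HH(18,39)$ through this curve.
\end{example}

\section{The dimension of the Hilbert scheme}

At a smooth point the dimension of $\HH(d,g)$ is that of its tangent space. By
Lemma~\ref{ideal}, the next result therefore completes the proof of
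Theorem~\ref{main}. We abbreviate $\Ext^i_{\sO_\pp}(\sI_C,\sI_C)$ to $\Ext^i$.

\begin{proposition} \label{dim}
Whether or not $C$ is obstructed, ${_0\!\hom_R}(I,E)=\delta^2(0)$ and
$$\ext^1=4d+{_0\!\hom_R}(I,E)+r(\beta_{1,c+4}+\beta_{2,c})\ .$$
\end{proposition}

\begin{proof}
We have $\ext^0=1$, and $\ext^3=\hom(\sI_C,\sI_C(-4))=0$ by Serre duality. Let
$h$ be the hyperplane class. Then $\ch(\sI_C)=1-dh^2+th^3$ for some rational
number $t$, and $\td(\pp)=1+2h+\frac{11}{6}h^2+h^3$. Riemann-Roch gives
$$\sum_i(-1)^i\ext^i=\int_\pp(1-dh^2-th^3)(1-dh^2+th^3)\td(\pp)=1-4d\ .$$
Hence $\ext^1=4d+\ext^2$. To find $\ext^2$ we use the spectral sequence of the
resolution $\tilde F$,
$$\EE_1^{p,q}={_0\!\Hom_R}(F_p,\HH^q_*(\sI_C))\ \Rightarrow\ \Ext^{p+q}\ ,
\qquad 0\le p\le2\ .$$
The row $q=3$ vanishes because the $F_p$ are generated in positive degrees. In
the row $q=1$ the differentials of $\EE_1$ vanish because $F$ is minimal and
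$\mm M=0$. Together with \eqref{F2} this gives $\EE_2^{2,1}=0$ and
\begin{align*}
\EE_2^{0,2}&={_0\!\Hom_R}(I,E)\ ,\\
\EE_2^{1,1}&={_0\!\Hom_R}(F_1,M)\ ,&&\text{of dimension }r\beta_{2,c}\ ,\\
\EE_2^{2,0}&=(\Ext^2_R(I,R)\otimes_RI)_0={_0\!\Hom_R}(F_2,I/\mm I)\ ,
&&\text{of dimension }r\beta_{1,c+4}\ .
\end{align*}
From $\EE_2$ on, the only differential which can be non-zero is therefore
$\alpha:\EE_2^{0,1}\to\EE_2^{2,0}$.

We claim that $\alpha=0$. (In \cite{K1} this is deduced from a factorization
of $\alpha$ due to Walter.) The morphism $\pi$ maps our spectral sequence to
that of $\tilde L$, whose row $q=1$ is zero by Lemma~\ref{L}$(a)$. So if
$\varphi:F_2\to I$ represents a class in the image of $\alpha$, then
$\varphi\pi_2=\psi\partial_2$ for some $\psi:L_1\to I$. As $\pi_2$ is
surjective and $L$ is minimal, $\varphi(F_2)\subseteq\mm I$. Thus the class of
$\varphi$ is zero, and the claim is proved.

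Hence $\EE_2=\EE_\infty$, and $\ext^2$ is the sum of the dimensions of the
three displayed groups. This is the formula for $\ext^1$. Finally
$\Ext^3=\Ext^4=0$ forces $\EE_2^{1,2}=\EE_2^{2,2}=0$. So
${_0\!\hom_R}(I,E)=\sum_p(-1)^p\dim\EE_1^{p,2}$, which is $\delta^2(0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A.~A. Beilinson. Coherent sheaves on $\pp^n$ and problems of
linear algebra. {\it Funct. Anal. Appl.} 12 (1978), 214--216.

\bibitem{El} G. Ellingsrud. Sur le sch\'ema de Hilbert des vari\'et\'es de
codimension 2 dans $\pp^e$ \`a c\^one de Cohen-Macaulay. {\it Ann. Sci. \'Ecole
Norm. Sup.} 8 (1975), 423--431.

\bibitem{F} G. Fl{\o}ystad. Determining obstructions for space curves, with
applications to non-reduced components of the Hilbert scheme. {\it J. Reine
Angew. Math.} 439 (1993), 11--44.

\bibitem{K1} J.~O. Kleppe. The Hilbert scheme of space curves of small
diameter. {\it Ann. Inst. Fourier} 56 (2006), 1297--1335; arXiv:math/0602045.

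\bibitem{K2} J.~O. Kleppe. The Hilbert scheme of Buchsbaum space curves.
{\it Ann. Inst. Fourier} 62 (2012); arXiv:1111.7020.

\bibitem{Ko} J. Koll\'ar. Projectivity of complete moduli. {\it J. Differential
Geom.} 32 (1990), 235--268.

\bibitem{MDP} M. Martin-Deschamps, D. Perrin. {\it Sur la classification des
courbes gauches.} Ast\'erisque 184--185 (1990).

\bibitem{PS} R. Piene, M. Schlessinger. On the Hilbert scheme compactification
of the space of twisted cubics. {\it Amer. J. Math.} 107 (1985), 761--774.

\bibitem{Sch} M. Schlessinger. Functors of Artin rings. {\it Trans. Amer. Math.
Soc.} 130 (1968), 208--222.

\bibitem{Se} E. Sernesi. Un esempio di curva ostruita in $\pp^3$. {\it
Seminario di variabili complesse}, Bologna (1981), 223--231.

\bibitem{W} C. Walter. Some examples of obstructed curves in $\pp^3$. In {\it
Complex Projective Geometry}, London Math. Soc. Lecture Note Ser. 179 (1992),
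324--340.

\end{thebibliography}

\end{document}
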